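# Rigorous Crossover Scaling of Weakly Coupled Heisenberg Ladder Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S=1/2$ Heisenberg ladder is studied at weak rung coupling $J_\perp$, for any number of legs and either sign of $J_\perp$. For every $\varepsilon>0$, the gap at length $L$ is proved to obey $\Delta E\le C(|J_\perp|^{1-\varepsilon}+1/L)$ in units of the leg coupling. The ground-state energy per spin is lowered by $|J_\perp|^{2+o(1)}$. The perturbation series is bounded to all orders, and the low-lying spectrum is that of independent chains up to $L=|J_\perp|^{-1+\varepsilon}$. For antiferromagnetic ladders with an even number of legs, the crossover exponent is shown to be exactly one. A matching lower bound on the gap is not obtained.

## 1. Introduction

Coupled quantum chains are usually analysed by perturbing a conformal field theory. Several exponents on which this analysis rests have recently become theorems about planar lattice models [1, 2]. One may therefore ask what can be proved about the coupled chains themselves. The Heisenberg ladders, which describe a family of cuprates [3], are a natural test.

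We consider $n\ge2$ legs of even length $L\ge4$, periodic in $x$:
$$
\mathcal H=\mathcal H_{\rm leg}+\lambda V,\qquad
\mathcal H_{\rm leg}=\sum_{x=0}^{L-1}\sum_{y=1}^{n}\vec S_{x,y}\cdot\vec S_{x+1,y},\qquad
V=\sum_{x=0}^{L-1}\sum_{y=1}^{n-1}\vec S_{x,y}\cdot\vec S_{x,y+1}. \tag{1.1}
$$
The leg coupling $J>0$ is the unit of energy, and $\lambda=J_\perp/J$.

Hatano and Nishiyama [4] proposed that $L\Delta E$ is a function of $L\lambda$. They inferred $\Delta E\sim\lambda^\nu$ with $\nu=1$ for even $n$, and a crossover from central charge $c=n$ to $c=1$ for odd $n$. Their evidence was diagonalization for $L\le12$ and power counting in a series whose convergence they left open. Field theory later gave the same exponent, with logarithmic corrections [5, 6], and simulations support it [7].

Rigorous work has addressed other questions. Odd-leg ladders have low-lying excitations [8]. Finite-size criteria certify gaps at individual couplings [9], for example $\Delta E\ge1.1024$ for $n=2$ and $\lambda=4$ [10]. A weak-coupling energy law is known for critical Ising chains [11]. We know of no published proof that locates the crossover of (1.1), or that bounds its gap with the predicted exponent.

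Here we prove an operator inequality that replaces the scaling ansatz for these purposes. Section 2 states it and draws the consequences, first for all $n$ and then for even and odd $n$. Section 3 derives it by perturbation theory. The main external inputs are the two-arm exponent of the four-state random-cluster model [2] and the crossing estimates for its quantum version [12].

## 2. Finite-size bounds on the energy gap

Let $E_0(\lambda)\le E_1(\lambda)\le\cdots$ be the eigenvalues of $\mathcal H$. Put
$$\Delta E=E_1-E_0,\qquad K=\mathcal H_{\rm leg}-E_0(0)\ge0 .$$
Throughout, $0<\varepsilon<1$. Positive constants $c,C$ may change from line to line. Unless indicated, they depend only on $\varepsilon$, and not on $n$, $L$ or $\lambda$.

### 2.1 General results

**Theorem 1.** For every length $\ell$ with $1\le\ell\le L$,
$$
\pm V\le C\,\ell^{1+\varepsilon}\left(K+\frac{nL}{\ell^2}\right). \tag{2.1}
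$$

**Theorem 2.** For $0<|\lambda|\le1$,
$$
\Delta E\le C\left(|\lambda|^{1-\varepsilon}+L^{-1}\right), \tag{2.2}
$$
$$
E_0(0)-E_0(\lambda)\le CnL\left(|\lambda|^{2-2\varepsilon}+L^{-2}\right). \tag{2.3}
$$
As $\lambda\to0$, uniformly in $n$ and in $L\ge\lambda^{-2}$,
$$
\frac{E_0(0)-E_0(\lambda)}{nL}=|\lambda|^{2+o(1)}. \tag{2.4}
$$

Section 3 proves Theorem 1 together with three auxiliary facts. In them, $h\ge0$ is the Hamiltonian of one leg minus its ground-state energy.

**(A)** For $1\le M\le L/2$, the lowest eigenvalue of $h$ with $S^z_{\rm tot}=M$ is at most $CM^2/L$.

**(B)** Write $-Lp(b)$ for the lowest eigenvalue of $h-b\sum_x(-1)^xS^z_x$. There is $b_0(\varepsilon)>0$ such that $p(b)\ge b^{4/3+\varepsilon}$ for $L^{-3/2+\varepsilon}\le b\le b_0$.

**(C)** The lowest eigenvalue $\mathcal E(M)$ of $\mathcal H$ with $S^z_{\rm tot}=M$ is convex in $M$.

*Proof of Theorem 2.* In (2.1) take $\ell=\min\{L,(C|\lambda|)^{-1/(1+\varepsilon)}\}$. Then $K+\lambda V\ge-nL/\ell^2$, which gives (2.3). If this $\ell$ is below 1, then $|\lambda|$ is bounded away from zero and $\|V\|\le nL$ suffices.

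Next put every leg in its lowest state with $S^z_{\rm tot}=M$. This state is unique [13], so $\langle\vec S_x\rangle=(0,0,M/L)$. By (A),
$$\mathcal E(nM)\le E_0(0)+CnM^2/L .$$
Every multiplet has a member with $S^z_{\rm tot}=0$, so $\mathcal E(0)=E_0(\lambda)$. From (C) and (2.3),
$$
\Delta E\le\mathcal E(1)-\mathcal E(0)\le\frac{\mathcal E(nM)-\mathcal E(0)}{nM}
\le C\left[\frac ML+\frac{L|\lambda|^{2-2\varepsilon}+L^{-1}}{M}\right]. \tag{2.5}
$$
The choice $M=\lceil L|\lambda|^{1-\varepsilon}/4\rceil$ yields (2.2). Convexity is what allows the extensive estimate (2.3) to control a single excitation.

For (2.4), let $\psi$ be a ground state in (B) with definite $S^z_{\rm tot}$. Let $m$ be its staggered magnetization per site. Put $\psi$ on every leg, reversing all spins on alternate legs if $\lambda>0$. Since $\sum_x\langle S_x^z\rangle^2\ge Lm^2$ and $n-1\ge n/2$,
$$
\frac{E_0(\lambda)-E_0(0)}{nL}\le bm-p(b)-\frac{|\lambda|m^2}{2}\le\frac{b^2}{2|\lambda|}-p(b).
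$$
Take $b=|\lambda|^{3/2+\eta}$ with $\eta>0$ small and $\varepsilon\ll\eta$. The first term on the right is $|\lambda|^{2+2\eta}/2$, while $p(b)\ge|\lambda|^{2+4\eta/3+O(\varepsilon)}$. Together with (2.3), this proves (2.4). ∎

The choice $\ell=L$ controls the whole low-lying spectrum. Set $\delta=C|\lambda|L^{1+\varepsilon}$. For $\delta<1$, (2.1) and the min–max principle give
$$
|E_k(\lambda)-E_k(0)|\le\delta\left[E_k(0)-E_0(0)+\frac nL\right]\qquad\text{for all }k. \tag{2.6}
$$
Fix $n$ and $\eta>0$. As $L\to\infty$ with $|\lambda|\le L^{-1-\eta}$, every level within $O(1/L)$ of the ground state therefore moves by $o(1/L)$.

The same choice addresses the question of convergence. With $B=K+n/L$, (2.1) says
$$\|B^{-1/2}VB^{-1/2}\|\le CL^{1+\varepsilon}.$$
Suppose a group of eigenvalues of $K$ lies in $[0,A/L]$ and is separated from the rest by $g/L$. On a contour at distance $g/2L$ from the group, $\|B(K-z)^{-1}\|\le C(A,g,n)$. Hence the Neumann series for the resolvent, and for the spectral projection of the group, converges for complex $\lambda$ with
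$$
|L\lambda|<c(\varepsilon,A,g,n)\,L^{-\varepsilon}. \tag{2.7}
$$
In the Bethe-ansatz spectrum [14] used in [4], the ground state and the lowest triplets are separated in this way. We do not reprove that separation, and none of our theorems uses it.

### 2.2 Even number of legs

Letting $L\to\infty$ in (2.2) gives $\Delta E\le|\lambda|^{1-o(1)}$. In the notation of [4], this is $\nu\ge1$. The factor $|\lambda|^{-o(1)}$ leaves room for the predicted logarithms.

We now show that the chains do cease to be independent at $L=\lambda^{-1+o(1)}$. Apply the same staggered field to the two central legs:
$$
N=\sum_x(-1)^x\left(S^z_{x,n/2}+S^z_{x,n/2+1}\right).
$$
Let $W(b)$ be the amount by which the term $-bN$ lowers the ground-state energy of $\mathcal H$.

**Theorem 3.** Fix an even $n$, and let $0<\lambda\le1$.

(i) Fix $0<\eta<1$ and put $b=L^{-3/2+\eta/4}$. As $L\to\infty$,
$$
LW(b)\to
\begin{cases}
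\infty&\text{uniformly for }\lambda\le L^{-1-\eta},\\
0&\text{uniformly for }\lambda\ge L^{-1+\eta}.
\end{cases} \tag{2.8}
$$

(ii) As $\lambda\to0$, uniformly in $L\ge1/\lambda$,
$$
\sup_{b>0}\frac{2W(b)}{Lb^2}=\lambda^{-1+o(1)}. \tag{2.9}
$$

*Proof.* Rotate the upper half of the ladder by $\pi$ about the spin $y$ axis. The two halves then have identical real Hamiltonians. They are coupled by terms $-\lambda\,A\otimes A$, where $A=S^x,\,iS^y,\,S^z$ are real matrices.

Gaussian domination [15] states that, in this situation, shifting the central terms from $\frac\lambda2(S^z-S'^z)^2$ to $\frac\lambda2(S^z-S'^z-f_x)^2$ cannot lower the ground-state energy. Here the $f_x$ are arbitrary real numbers. Taking $f_x=(-1)^xb/\lambda$ gives
$$
0\le W(b)\le\frac{Lb^2}{2\lambda}. \tag{2.10}
$$

For a lower bound, put one central leg in the ground state of (B) and all other legs in their singlet ground states. This state has $\langle V\rangle=0$ and energy $E_0(0)-Lp(b)$. By (2.3),
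$$
W(b)\ge L\left[p(b)-Cn\left(\lambda^{2-2\varepsilon}+L^{-2}\right)\right]. \tag{2.11}
$$

Choose $\varepsilon\ll\eta$. In the first case of (2.8), (2.11) and (B) give $LW\ge L^{\eta/3-O(\varepsilon)}-Cn$. In the second case, (2.10) gives $LW\le L^{-\eta/2}$.

The upper bound in (2.9) is (2.10). The lower bound follows from (2.11) at $b=\lambda^{3/2-\eta}$, where $p(b)\ge\lambda^{2-4\eta/3+O(\varepsilon)}$ dominates the error term. ∎

Thus $L\lambda$ is the correct crossover variable, up to a factor $L^{o(1)}$.

### 2.3 Odd number of legs

For odd $n$, (2.6) shows that the proposed flow from $c=n$ to $c=1$ cannot begin below $L=|\lambda|^{-1+o(1)}$.

There is also a thermal version. Let
$$F(\lambda,T)=-T\ln{\rm Tr}\,e^{-(K+\lambda V)/T}.$$
For $1/L\le T\le1$, take $\ell=1/T$ in (2.1). If $\delta=C|\lambda|T^{-1-\varepsilon}<1$, then
$$
(1-\delta)F\!\left(0,\tfrac{T}{1-\delta}\right)-\delta nLT^2\le F(\lambda,T)\le(1+\delta)F\!\left(0,\tfrac{T}{1+\delta}\right)+\delta nLT^2. \tag{2.12}
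$$
A $T^2$ law for the free energy of $n$ independent chains therefore carries over to the ladder, with the same coefficient, throughout $|\lambda|^{1-\eta}\le T\ll1$. This holds for even $n$ as well.

## 3. Perturbational derivation of the bounds

### 3.1 Zeroth order: a single chain

*Loop representation.* Write $\vec S_x\cdot\vec S_{x+1}=\frac14-\frac12U_x$, where $U_x$ is twice the singlet projector. Expanding $e^{-th}$ places bars on the bonds at rate $1/2$. The bars cut the world lines into non-crossing loops of weight 2, and $2(-1)^xS^z$ is an independent random sign on each loop [16]. See [17] for a recent use of such representations for the chain.

We work on a long cylinder capped by nearest-neighbour singlets. This geometry is planar, and it selects the ground state $\Omega$ as the height diverges. All estimates below are uniform in the height.

A loop carrying Pauli matrices contributes half the trace of their product, up to a sign. This factor has modulus at most 1, and it vanishes for a single matrix. For space–time points $z_1,\dots,z_k$, the time-ordered correlations therefore satisfy
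$$
\left|\langle\sigma^{a_1}(z_1)\cdots\sigma^{a_k}(z_k)\rangle\right|\le{\rm P}(\text{no loop contains exactly one }z_i). \tag{3.1}
$$
In particular, $G(r)=4(-1)^r\langle S^z_0S^z_r\rangle$ is the probability that the two sites lie on the same loop.

By Euler's formula, the loops are the interfaces of the quantum random-cluster model with $q=4$, bridge rate 1 and cut rate $1/4$. This is its critical point. We use the box-crossing theorem of Duminil-Copin, Li and Manolescu [12, sections 1.3 and 5]:

> A rectangle of fixed aspect ratio has an open crossing with probability bounded below, uniformly in its size and in boundary conditions imposed at a proportional distance. The same holds for dual crossings.

Let $\Lambda_R(z)$ be the square of radius $R$ about $z$, with $R$ above a fixed constant $R_0$. The theorem has three standard consequences. Their proofs use only monotonicity and the domain Markov property, as on the square lattice [18; 2, section 2].

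- **(P1)** The probability of an event in $\Lambda_R$ changes by at most a factor $C$ when the boundary condition on $\Lambda_{2R}$ is changed. Indeed, in the increasing coupling explored from outside, the configurations agree inside a dual circuit of the larger one, or inside an open circuit of the smaller one. Each circuit has probability at least $c$, whatever happens in $\Lambda_R$.
- **(P2)** The mean number of loops crossing $\Lambda_{2R}\setminus\Lambda_R$ is at most $C$. Indeed, when crossing clusters are revealed one at a time, a further one exists with probability at most $1-c$.
- **(P3)** A strip of width $4R$ has an open vertical crossing of height $\tau$ with probability at least $e^{-C(1+\tau/R)}$, whatever happens outside the strip. So does a dual crossing. This follows by gluing rectangles with the FKG inequality.

Let $\pi(R)$ be the supremum, over boundary conditions on $\Lambda_{2R}(z)$, of the probability that the loop through $z$ leaves $\Lambda_R(z)$. It is non-increasing in $R$.

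**Lemma.** $\pi(R)=R^{-1/2+o(1)}$.

*Proof.* For the critical $q=4$ model on the square lattice, the corresponding quantity is the two-arm probability $\pi_\square$. Chen et al. [2, Theorem 1.2] proved
$$\pi_\square(R)=R^{-1/2+o(1)}.$$
In that model (P1) and (P2) hold. Moreover, a loop crosses from radius $r$ to radius $R$ with probability at most $C\pi_\square(R)/\pi_\square(r)$ [2, section 2]. We transfer the exponent to continuous time through equal-time correlations.

Orienting the square-lattice loops at random gives the six-vertex model with weights $(1,1,2)$ [19]. Its row transfer matrix commutes with $h$ after a sublattice rotation [20]. In the sector $S^z_{\rm tot}=0$, the positive vector $\Omega$ is therefore its left and right Perron vector. Hence $G(r)$ is also the probability that two vertical edges of one row, at distance $r$, share a square-lattice loop. Two disjoint boxes around these edges give
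$$
G(r)\le C(1+r)^{-1+\varepsilon}\qquad(0\le r\le L/2). \tag{3.2}
$$

Take $L\ge20R$, and let $I$ be a row of $R$ sites in $\Lambda_R(0)$. In either model, let $\Gamma$ be the set of loops crossing $\Lambda_{2R}\setminus\Lambda_R$. If the loop through $z\in I$ leaves $\Lambda_{3R}(z)$, it belongs to $\Gamma$. By (P1), the Schwarz inequality and (P2),
$$
\big(cR\,\pi(3R)\big)^2\le\Big({\rm E}\sum_{\gamma\in\Gamma}|\gamma\cap I|\Big)^2\le C\,{\rm E}\sum_{\gamma\in\Gamma}|\gamma\cap I|^2. \tag{3.3}
$$
In the quantum model, the last expectation is at most $\sum_{x,x'\in I}G(|x-x'|)\le CR^{1+\varepsilon}$. This proves the upper bound.

For the lower bound, use (3.3) on the square lattice. The mean number of pairs in $I$ that share a loop of $\Gamma$ is at least $R^{1-o(1)}$. A pair at distance $r$ requires arms around each point, and arms from scale $r$ to scale $R$. Its probability is at most
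$$C\pi_\square(r)\pi_\square(R)\le(1+r)^{-1/2}R^{-1/2+o(1)}.$$
Pairs with $r\le R^{1-\eta}$ thus contribute only $R^{1-\eta/2+o(1)}$. Hence $G(r)\ge R^{-1-o(1)}$ for some $r\in[R^{1-\eta},R]$.

In the quantum model, $G(r)\le\pi(r/5)^2\le\pi(R^{1-\eta}/5)^2$. Since $\eta>0$ is arbitrary, the lower bound follows. ∎

*Proof of (A).* Put $R=\lfloor L/8M\rfloor$. If $R<R_0$, the claim follows from $\|h\|\le L$.

Otherwise take $2M$ disjoint vertical strips of width $4R$. Require open and dual crossings of the time interval $[0,\tau]$ in alternate strips. A loop strand runs between each two neighbouring crossings. By (P3), at least $2M$ strands traverse the interval with probability at least $e^{-CM(1+\tau/R)}$.

We bound the same probability from above. In the Marshall basis, the product $U_\omega$ of the bars in $[0,\tau]$ equals $2^j$ times a matrix of zeros and ones, where $j$ counts closed loops. Thus $\langle\Omega|U_\omega|\Omega\rangle\le2^{L+j}$.

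Let $u_M$ be the sum of all basis vectors with $S^z_{\rm tot}=M$. If at least $2M$ strands traverse, their spins can be chosen to total $M$. Then $\langle u_M|U_\omega|u_M\rangle\ge2^j$. Integrating over the bars gives
$$
e^{-CM(1+\tau/R)}\le2^L\langle u_M|e^{-\tau h}|u_M\rangle .
$$
As $\tau\to\infty$, this bounds the lowest energy of the sector by $CM/R\le CM^2/L$. ∎

*Proof of (B).* The field multiplies the partition function of the cylinder by
$${\rm E}\prod_\gamma\cosh(b|\gamma|/2),$$
where $|\gamma|$ is the vertical length of the loop $\gamma$.

Cover the bulk of the cylinder by a grid of boxes $\Lambda_R$, with $R_0\le R\le L/20$. Keep only the loops that cross one of the surrounding annuli; the other factors are at least 1. By (P2), the mean number of kept loops per unit area is at most $CR^{-2}$. By (P1), their mean length per unit area is at least $c\pi(3R)$.

Jensen's inequality and $\ln\cosh u\ge u-\ln2$ now give
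$$
p(b)\ge c\,b\,\pi(3R)-CR^{-2}. \tag{3.4}
$$
Take $R=b^{-2/3-\eta}$ with $\eta=\varepsilon/5$. This is admissible in the stated range of $b$. By the Lemma, the two terms are $b^{4/3+\eta/2+o(1)}$ and $Cb^{4/3+2\eta}$, which proves (B). ∎

### 3.2 Estimation of all orders of the perturbation

We prove Theorem 1, beginning with two legs. For real $\mu$, define
$$
Z(\tau)=\langle\Omega\otimes\Omega|\,e^{-\tau(h_1+h_2+\mu V)}\,|\Omega\otimes\Omega\rangle .
$$
Its Dyson series is
$$
Z(\tau)=\sum_{k\ge0}\frac{(-\mu/4)^k}{k!}\int dz_1\cdots dz_k\sum_{a_1,\dots,a_k}\langle\sigma^{a_1}(z_1)\cdots\sigma^{a_k}(z_k)\rangle^2 . \tag{3.5}
$$
Here $\int dz$ is a sum over $x$ and an integral over $t\in[0,\tau]$.

Using the maximum norm, put
$$d_i=\min\Big\{\ell,\ \min_{j\ne i}|z_i-z_j|\Big\}.$$
The boxes $\Lambda_{2d_i/5}(z_i)$ are disjoint and fit on the cylinder. On the event in (3.1), the loop through each $z_i$ leaves $\Lambda_{d_i/5}(z_i)$. Conditioning on the exterior of each box in turn and using the Lemma, we obtain
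$$
\left|\langle\sigma^{a_1}(z_1)\cdots\sigma^{a_k}(z_k)\rangle\right|^2\le\prod_{i=1}^kC(1+d_i)^{-1+\varepsilon}. \tag{3.6}
$$
Points with $d_i<5R_0$ are covered by the constant.

We integrate (3.6) by the nearest-neighbour method developed for Coulomb gases and related fields [21]. Whenever $d_i<\ell$, draw an arrow from $i$ to its nearest neighbour. Break ties by a fixed ordering of the unordered pairs. Distances cannot increase along successive arrows, so every cycle has length two. Each component is therefore either an isolated point with $d_i=\ell$, or a tree with one doubled edge.

A single edge and a doubled edge integrate to at most
$$
u_1=\int_{|z|<\ell}\frac{dz}{(1+|z|)^{1-\varepsilon}}\le C\ell^{1+\varepsilon},\qquad
u_2=\int_{|z|<\ell}\frac{dz}{(1+|z|)^{2-2\varepsilon}}\le C\ell^{2\varepsilon}.
$$
There are $(m-1)m^{m-2}\le e^m\,m!$ labelled trees on $m$ points with one marked edge.

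Put $g=C|\mu|$, absorbing the sum over spin components. Dropping all constraints between components only increases the integral. The exponential formula then gives
$$
\frac{\ln Z(\tau)}{L\tau}\le g\ell^{-1+\varepsilon}+\sum_{m\ge2}(eg)^mu_2u_1^{m-2}
\le\frac1{\ell^2}\sum_{m\ge1}\left(Cg\ell^{1+\varepsilon}\right)^m. \tag{3.7}
$$
At $\ell=L$, this is a rigorous counterpart of the power counting in [4]. The right side is at most $\ell^{-2}$ when $|\mu|\le c\ell^{-1-\varepsilon}$.

Use the Marshall basis [13] defined by the parity of $x+y$ if $\mu>0$, and by the parity of $x$ if $\mu<0$. In this basis the two-leg ground state is strictly positive in the sector $S^z_{\rm tot}=0$. The vector $\Omega\otimes\Omega$ is non-negative up to an overall sign. Their overlap is therefore nonzero, and $\tau\to\infty$ in (3.7) yields
$$
h_1+h_2\pm c\ell^{-1-\varepsilon}V\ge-L/\ell^2. \tag{3.8}
$$

For $n$ legs, sum (3.8) over the $n-1$ neighbouring pairs. Each $h_y\ge0$ occurs at most twice, so
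$$2K\pm c\ell^{-1-\varepsilon}V\ge-nL/\ell^2 .$$
This is (2.1). ∎

### 3.3 Convexity in the magnetization

It remains to prove (C). The argument adapts the stable-polynomial method used for exclusion processes [22]. It is related to the Lee–Yang theory of Heisenberg models [23].

A polynomial is called *stable* if it has no zero with all variables in the open upper half-plane. We use two known facts.

- A linear map $\mathcal T$ on polynomials of degree at most one in each variable sends stable polynomials to stable ones or to zero, provided $\mathcal T\prod_i(z_i+w_i)$ is stable in $(z,w)$ [24].
- A quadratic form with non-negative coefficients is stable if its matrix has exactly one positive eigenvalue [25].

Use the Marshall basis of section 3.2. Represent a basis state by the product of the variables $z_i$ over its up spins. Up to a positive factor, the evolution operator of a bond $(1,2)$ fixes $1$ and $z_1z_2$, and acts as
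$$
z_1\mapsto\alpha z_1+\beta z_2,\qquad z_2\mapsto\beta z_1+\alpha z_2 .
$$
An antiferromagnetic bond has $\alpha=1+\beta$ with $\beta\ge0$. A ferromagnetic rung has $\alpha=1-\beta$ with $0\le\beta\le\frac12$.

The image of $(z_1+w_1)(z_2+w_2)$ is
$$
z_1z_2+w_1w_2+\alpha(z_1w_2+z_2w_1)+\beta(z_1w_1+z_2w_2).
$$
Its Hessian has the eigenvalues
$$1+\alpha+\beta,\qquad 1-\alpha-\beta,\qquad -1+\alpha-\beta,\qquad -1-\alpha+\beta .$$
In both cases only the first is positive. Every bond operator thus preserves stability. By the Trotter formula and Hurwitz's theorem, so does $e^{-\tau\mathcal H}$.

Apply $e^{-\tau\mathcal H}$ to $\prod_i(1+z_i)$ and set all $z_i=z$. The resulting real polynomial has only real zeros. Its successive coefficients are
$$a_M=\langle u_M|e^{-\tau\mathcal H}|u_M\rangle,$$
where $u_M$ is now the sum of the ladder's basis vectors with $S^z_{\rm tot}=M$. Newton's inequalities give $a_M^2\ge a_{M-1}a_{M+1}$.

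The lowest state of each sector can be chosen non-negative, so it overlaps $u_M$. Hence $-\tau^{-1}\ln a_M\to\mathcal E(M)$ as $\tau\to\infty$, and
$$2\mathcal E(M)\le\mathcal E(M-1)+\mathcal E(M+1).\qquad∎$$

## 4. Summary

We have proved that the rung interaction of the $S=1/2$ Heisenberg ladder satisfies
$$
\pm V\le C\ell^{1+\varepsilon}\left(K+nL/\ell^2\right)\qquad(1\le\ell\le L).
$$
For any number of legs and either sign of $J_\perp$, the gap in the thermodynamic limit is at most $|J_\perp|^{1-o(1)}$. The energy gain per spin is $|J_\perp|^{2+o(1)}$. The low-lying spectrum remains that of independent chains for $L\le|J_\perp|^{-1+\varepsilon}$. For even $n$ and $J_\perp>0$, the response to a staggered field shows that this length exponent is exact.

Three claims of [4] are not proved here: the lower bound $\Delta E\ge J_\perp^{1+o(1)}$ needed to turn $\nu\ge1$ into $\nu=1$, the existence of a limiting scaling function, and the value $c=1$ for odd $n$. Our estimates also do not resolve logarithmic corrections.

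## References

[1] Duminil-Copin H, Kozlowski K K, Lammers P and Manolescu I 2026 arXiv:2603.06268

[2] Chen H-B, Duminil-Copin H, He T, Jacopin F, Krachun D, Manolescu I and Xia J 2026 arXiv:2605.30030

[3] Dagotto E and Rice T M 1996 *Science* **271** 618

[4] Hatano N and Nishiyama Y 1995 *Scaling theory of antiferromagnetic Heisenberg ladder models*, arXiv:cond-mat/9506052

[5] Totsuka K and Suzuki M 1995 *J. Phys.: Condens. Matter* **7** 6079

[6] Shelton D G, Nersesyan A A and Tsvelik A M 1996 *Phys. Rev. B* **53** 8521

[7] Larochelle S and Greven M 2004 *Phys. Rev. B* **69** 092408

[8] Affleck I 1988 *Phys. Rev. B* **37** 5186; Rojo A G 1996 *Phys. Rev. B* **53** 9172

[9] OpenAI 2026 *The periodic spin-one Haldane gap*, preprint at github.com/openai/math; Grover T 2026 arXiv:2611.07400

[10] Lu S 2026 arXiv:2611.11049

[11] *The 8/7 ground-state energy law for weakly coupled critical Ising chains*, arXiv:2612.50000

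[12] Duminil-Copin H, Li J-H and Manolescu I 2018 *Electron. J. Probab.* **23** 96 (arXiv:1711.02338)

[13] Lieb E and Mattis D 1962 *J. Math. Phys.* **3** 749

[14] Alcaraz F C, Barber M N and Batchelor M T 1988 *Ann. Phys. (N.Y.)* **182** 280

[15] Dyson F J, Lieb E H and Simon B 1978 *J. Stat. Phys.* **18** 335; Kennedy T, Lieb E H and Shastry B S 1988 *J. Stat. Phys.* **53** 1019

[16] Aizenman M and Nachtergaele B 1994 *Commun. Math. Phys.* **164** 17

[17] Ryan K 2026 arXiv:2608.21306

[18] Duminil-Copin H, Sidoravicius V and Tassion V 2017 *Commun. Math. Phys.* **349** 47

[19] Baxter R J, Kelland S B and Wu F Y 1976 *J. Phys. A: Math. Gen.* **9** 397

[20] McCoy B M and Wu T T 1968 *Nuovo Cimento B* **56** 311

[21] Gunson J and Panta L S 1977 *Commun. Math. Phys.* **52** 295; Junnila J, Saksman E and Webb C 2020 *Ann. Appl. Probab.* **30** 2099

[22] Borcea J, Brändén P and Liggett T M 2009 *J. Am. Math. Soc.* **22** 521

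[23] Asano T 1970 *J. Phys. Soc. Japan* **29** 350; Bravyi S, Gosset D, Liu Y and Wong B 2026 arXiv:2607.14401

[24] Borcea J and Brändén P 2009 *Invent. Math.* **177** 541

[25] Choe Y-B, Oxley J G, Sokal A D and Wagner D G 2004 *Adv. Appl. Math.* **32** 88
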